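\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,citecolor=magenta,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand\Sph{\mathbb{S}}
\newcommand\calo{\mathcal{O}}
\newcommand\cale{\mathcal{E}}
\newcommand\calf{\mathcal{F}}
\newcommand\cali{\mathcal{I}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Freeness of maximizing curves via integration by parts}
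\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The purpose of this note is to give a short and elementary proof of a theorem of Dimca and Pokora: a plane curve of degree $2m\geq 4$ with simple singularities is maximizing exactly when it is free with exponents $(m-1,m)$. One integration by parts replaces the Hodge theory behind the original proof. The same computation extends the Dimca--Saito--Sernesi bound on the degrees of Jacobian syzygies to all reduced plane curves.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020)}\enspace 14H50, 14B05, 13D02
\end{abstract}

\section{Introduction}

A plane curve of degree $2m$ with only ${\rm ADE}$ singularities has total Milnor number at most $3m(m-1)+1$, see \cite{Hirz82}. The curves attaining this value are the \emph{maximizing} curves of U.~Persson \cite{Persson}, who used them as branch curves of double planes with maximal Picard number. On the algebraic side, a curve $C:f=0$ is \emph{free} in the sense of K.~Saito \cite{KS} when the derivations annihilating $f$ form a free module. A.~Dimca and P.~Pokora discovered that, among the curves of degree $2m\geq 4$ with ${\rm ADE}$ singularities, the maximizing ones are precisely the free ones with exponents $(m-1,m)$, see \cite[Theorem 2.9]{DP} and Theorem \ref{main} below.

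Their proof combines two substantial results. The first is the bound of du Plessis and Wall on the total Tjurina number, together with its equality case \cite{duP,Dimca1}. Ph.~Ellia has proved this bound using vector bundles \cite{Ellia}. The second and deeper one says that if $C$ has degree $n$ and only quasi-homogeneous singularities, then a nonzero homogeneous derivation annihilating $f$ has degree at least $\alpha_C\, n-2$, where $\alpha_C$ is the least Arnold exponent of a singular point. This is \cite[Theorem 2.1]{DimSer}, a special case of a Hodge-theoretic theorem of A.~Dimca and M.~Saito \cite[Theorem 9]{DimcaSaito}. Later papers, such as \cite{DimcaSurvey,GP}, quote the theorem of Dimca and Pokora, and we know of no other proof of it.

The proof given in Section 2 uses neither result. Its starting point is that a holomorphic vector field which kills $f$ also kills every function of $|f|^2$, so that such a function behaves like a constant in an integration by parts. It follows that no nonzero derivation of degree $m-2$ kills $f$ when $1/|f|$ is integrable on the unit sphere, see Proposition \ref{key}. For ${\rm ADE}$ singularities this integrability comes from summing a geometric series. A standard Chern class argument then finishes the proof. Apart from calculus, we need only textbook facts on vector bundles on the plane. No Hodge theory, branched covering or resolution of singularities is involved. The earlier ideas closest to ours are discussed in Remark \ref{credit}.

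The last two sections contain by-products and are not needed for Theorem \ref{main}. In Section 3 we obtain the bound $\alpha_C\, n-2$ for every reduced curve, as conjectured by G.~Sticlaru \cite[Conjecture 7.1]{Sticlaru}. In Section 4 we recover the analogue of Theorem \ref{main} in odd degree.

\section{Freeness of maximizing curves}

A curve $C\subset\PP$ is \textbf{simply singular} if at each singular point it has, in suitable analytic coordinates $(u,v)$, one of the equations $g=0$ listed below. In particular, such a curve is reduced.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
type & $g$ & $(w_1,w_2)$ & $w_1+w_2$\\ \hline
$A_k$, $k\geq 1$ & $u^2+v^{k+1}$ & $(\frac12,\frac1{k+1})$ & $\frac12+\frac1{k+1}$\\
$D_k$, $k\geq 4$ & $uv^2+u^{k-1}$ & $(\frac1{k-1},\frac{k-2}{2k-2})$ & $\frac12+\frac1{2k-2}$\\
$E_6$ & $u^3+v^4$ & $(\frac13,\frac14)$ & $\frac12+\frac1{12}$\\
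$E_7$ & $u^3+uv^3$ & $(\frac13,\frac29)$ & $\frac12+\frac1{18}$\\
$E_8$ & $u^3+v^5$ & $(\frac13,\frac15)$ & $\frac12+\frac1{30}$
\end{tabular}
\end{center}
The weights are such that $g(t^{w_1}u,t^{w_2}v)=t\,g(u,v)$ for $t>0$. The subscript of each type is both its Milnor number and its Tjurina number $\dim\CC\{u,v\}/(g,g_u,g_v)$. We write $\tau(C)$ for the sum of the Tjurina numbers of all singular points of $C$.

\begin{definition}
A simply singular curve $C$ of degree $2m\geq 4$ is \textbf{maximizing} when $\tau(C)=3m(m-1)+1$.
\end{definition}

Put $S=\CC[x_1,x_2,x_3]$ and $\partial_j=\partial/\partial x_j$. For a reduced curve $C:f=0$, let ${\rm D}_0(f)$ be the graded $S$-module whose part of degree $r$ is
$${\rm D}_0(f)_r=\{\theta=a_1\partial_1+a_2\partial_2+a_3\partial_3 \ :\ a_j\in S_r,\ \theta f=0\}.$$

\begin{definition}
The curve $C$ is \textbf{free with exponents} $(d_1,d_2)$ when ${\rm D}_0(f)\cong S(-d_1)\oplus S(-d_2)$ as a graded $S$-module.
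\end{definition}

Here is the result to be proved.

\begin{theorem}[Dimca--Pokora]
\label{main}
A simply singular curve $C\subset\PP$ of degree $n=2m\geq 4$ is maximizing if and only if it is free with exponents $(m-1,m)$.
\end{theorem}

We prepare the proof with two statements about integrals over the unit sphere $\Sph\subset\CC^3$. All integrals are taken with respect to the Euclidean measures.

\begin{remark}
\label{local}
Let $C:f=0$ have degree $n$ and let $s>0$. Suppose that $|g|^{-2s}$ is integrable near $p$ for each $p\in C$, where $g$ is a local equation of $C$ at $p$. This condition depends neither on the choice of $g$ nor on the analytic coordinates. Then $\int_{\Sph}|f|^{-2s}<\infty$. Indeed, $f=x_3^nf(u,v,1)$ in the coordinates $(u,v,x_3)=(x_1/x_3,x_2/x_3,x_3)$, and similarly in the other two charts. So $|f|^{-2s}$ is locally integrable on $\CC^3\setminus\{0\}$. It is therefore integrable on $\{1\leq|x|\leq 2\}$ and, by homogeneity, on $\Sph$.
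\end{remark}

\begin{lemma}
\label{ade}
If $C:f=0$ is simply singular, then $\int_{\Sph}|f|^{-1}<\infty$.
\end{lemma}

\begin{proof}
We apply Remark \ref{local} with $s=1/2$. At a smooth point we may take $g=u$, and $1/|u|$ is locally integrable on $\CC$. At a singular point take $g$ from the table. Let $B\subset\CC^2$ be the unit ball and let $T(u,v)=(2^{-w_1}u,2^{-w_2}v)$. The curve $g=0$ is smooth away from the origin, so $1/|g|$ is integrable on the shell $R=B\setminus T(B)$. The sets $T^j(R)$, $j\geq 0$, partition $B\setminus\{0\}$. Since $g\circ T=g/2$ and $T$ multiplies volumes by $2^{-2(w_1+w_2)}$, we get
$$\int_B\frac1{|g|}=\sum_{j\geq 0}2^{\,j(1-2(w_1+w_2))}\int_R\frac1{|g|}.$$
The series converges because $w_1+w_2>1/2$.
\end{proof}

\begin{proposition}
\label{key}
Let $C:f=0$ be a reduced curve of degree $n$, let $r\geq 0$ be an integer, and set $s=(r+2)/n$. If $\int_{\Sph}|f|^{-2s}<\infty$, then ${\rm D}_0(f)_r=0$.
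\end{proposition}

\begin{proof}
Suppose that $0\neq\theta=\sum a_j\partial_j\in{\rm D}_0(f)_r$, and write $a=(a_1,a_2,a_3)$. We let the $\partial_j$ act on smooth functions on $\CC^3$ as Wirtinger derivatives, so that they kill antiholomorphic functions. For $\eps\geq 0$ put
$$P=\sum_j a_j\overline{x}_j,\qquad Q=\sum_j\partial_ja_j,\qquad \varphi_\eps=\frac{e^{-|x|^2}}{(|f|^2+\eps)^{s}}.$$
Let $\eps>0$. Since $\theta(|f|^2)=\overline f\,\theta f=0$ and $\theta(|x|^2)=P$, we have $\theta\varphi_\eps=-P\varphi_\eps$. Moreover $\theta\overline P=|a|^2$ and $\theta\overline Q=0$. The Leibniz rule gives
\begin{equation}
\label{div}
\sum_j\partial_j\Big(a_j\,(\overline Q+\overline P)\,\varphi_\eps\Big)=\Big(|a|^2+(Q-P)(\overline Q+\overline P)\Big)\varphi_\eps .
\end{equation}
The functions differentiated on the left are smooth, and they and their first derivatives are bounded by a polynomial in $|x|$ times $e^{-|x|^2}$. Hence the left side has integral zero over $\CC^3$. The real part of the right side is $(|a|^2+|Q|^2-|P|^2)\varphi_\eps$. Dropping $|Q|^2$ and letting $\eps$ decrease to $0$, we obtain by monotone convergence
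\begin{equation}
\label{ineq}
\int_{\CC^3}|a|^2\varphi_0\leq\int_{\CC^3}|P|^2\varphi_0 .
\end{equation}

The function $|a|^2|f|^{-2s}$ is homogeneous of degree $2r-2sn=-4$, and its integral $K$ over $\Sph$ is finite by hypothesis. Polar coordinates on $\CC^3=\mathbb{R}^6$ give
\begin{equation}
\label{polar}
\int_{\CC^3}|a|^2\varphi_0=K\int_0^\infty te^{-t^2}dt=\frac K2=K\int_0^\infty t^3e^{-t^2}dt=\int_{\CC^3}|a|^2|x|^2\varphi_0 .
\end{equation}
Now $|P|^2\leq|a|^2|x|^2$ by the Cauchy--Schwarz inequality, and \eqref{ineq} and \eqref{polar} force equality almost everywhere. So for almost every $x$ we have $a(x)=\lambda(x)\,x$ with $\lambda(x)\in\CC$, and Euler's formula yields $0=(\theta f)(x)=n\lambda(x)f(x)$. Thus $a=0$ almost everywhere, a contradiction.
\end{proof}

It remains to pass from this vanishing to freeness. We use the cohomology of line bundles on $\PP$, Serre duality, the Whitney formula and the following two basic facts, see \cite[Chapter 2]{Friedman}. If $Z\subset\PP$ is a finite subscheme of length $\ell$ and $H$ is the class of a line, then $c(\cali_Z(k))=1+kH+\ell H^2$. If a section of a rank two bundle has a finite zero scheme, then the length of this scheme is $c_2$ of the bundle.

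\begin{proof}[Proof of Theorem \ref{main}]
Let $f=0$ be the equation of $C$ and let $\Sigma\subset\PP$ be the subscheme defined by the partial derivatives of $f$. By Euler's formula its ideal is locally $(g,g_u,g_v)$, where $g$ is a local equation of $C$, so $\Sigma$ is finite of length $\tau=\tau(C)$. Let $\cale$ be the kernel of $(\partial_1f,\partial_2f,\partial_3f):\calo^3\to\calo(n-1)$. It is the sheaf associated with ${\rm D}_0(f)$, and $H^0(\cale(k))={\rm D}_0(f)_k$ for all $k$. Being a second syzygy of $\calo_\Sigma$ on a smooth surface, $\cale$ is locally free, and its rank is two. For $\calf=\cale(m-1)$ we have the exact sequence
$$0\longrightarrow\calf\longrightarrow\calo(m-1)^3\longrightarrow\cali_\Sigma(3m-2)\longrightarrow 0 .$$
It gives $c_1(\calf)=-1$ and
\begin{align*}
c_2(\calf)&=3(m-1)^2+(3m-2)-\tau=3m(m-1)+1-\tau,\\
\chi(\calf)&=3\binom{m+1}{2}-\binom{3m}{2}+\tau=1-c_2(\calf).
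\end{align*}
So $C$ is maximizing exactly when $c_2(\calf)=0$, and $C$ is free with exponents $(m-1,m)$ exactly when $\calf\cong\calo\oplus\calo(-1)$. The second condition clearly implies the first.

Conversely, suppose that $c_2(\calf)=0$. Lemma \ref{ade} and Proposition \ref{key}, with $r=m-2$ and $s=1/2$, show that $H^0(\calf(-1))={\rm D}_0(f)_{m-2}=0$. Hence
\begin{equation}
\label{van}
H^0(\calf(-k))=0\quad\text{for all }k\geq 1 .
\end{equation}
As $\calf^\vee\cong\calf(1)$, Serre duality gives $h^2(\calf)=h^0(\calf(-2))=0$, and so $h^0(\calf)\geq\chi(\calf)=1$. Take a nonzero section of $\calf$. It does not vanish along a curve, since dividing by the equation of that curve would contradict \eqref{van}. Its zero scheme is therefore finite of length $c_2(\calf)=0$, that is, empty. We obtain an exact sequence
$$0\longrightarrow\calo\longrightarrow\calf\longrightarrow\calo(-1)\longrightarrow 0,$$
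which splits because $H^1(\calo(1))=0$.
\end{proof}

\begin{remark}
\label{bound}
The inequality $\tau(C)\leq 3m(m-1)+1$ quoted in the Introduction was not used, and it follows from the same argument. If $c_2(\calf)$ were negative, then $\chi(\calf)>0$ and \eqref{van} would produce a section with a finite zero scheme of negative length.
\end{remark}

\begin{remark}
\label{credit}
The vector bundle part of the proof is standard. The Chern classes and the Euler characteristic of $\cale$ are computed in \cite[Section 3]{DimSer}, and sections of minimal degree are the main tool in \cite{Ellia}. The vanishing \eqref{van} was known from \cite[Theorem 2.1]{DimSer}, and Lemma \ref{ade} expresses the classical fact that simple curve singularities have log canonical threshold greater than $1/2$.

What we believe to be new is the proof of the vanishing through \eqref{div}. This is an identity of Bochner type. Without the factor $(|f|^2+\eps)^{-s}$, its integrated form amounts to the commutation relations in Bargmann's space of entire functions \cite{Bargmann}. Integration by parts against a regularized singular weight was used by J.-P.~Demailly \cite{Demailly} for twisted holomorphic forms on compact K\"ahler manifolds. Proposition \ref{key} is also close in spirit to the Bogomolov--Sommese vanishing theorem for log canonical pairs \cite[Section 7]{GKKP}. Our proof does not depend on any of these results.
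\end{remark}

\section{Curves with arbitrary singularities}

Let $C:f=0$ be any reduced plane curve, and let ${\rm mdr}(f)$ be the least $r$ with ${\rm D}_0(f)_r\neq 0$. The log canonical threshold, or Arnold exponent, of $C$ at a point $p$ with local equation $g$ is the supremum of the numbers $s>0$ such that $|g|^{-2s}$ is integrable near $p$. It equals $1$ at smooth points and is at most $1$ at singular points. Let $\alpha_C$ be its minimum over $p\in C$. For quasi-homogeneous singularities the next statement is \cite[Theorem 2.1]{DimSer}. In general it is \cite[Conjecture 7.1]{Sticlaru}, proved there for ${\rm mdr}(f)\leq 1$.

\begin{corollary}
\label{lct}
For every reduced curve $C:f=0$ of degree $n$ in $\PP$ one has
$${\rm mdr}(f)\geq\alpha_C\, n-2 .$$
\end{corollary}

\begin{proof}
If $0\leq r<\alpha_C\, n-2$, then $s=(r+2)/n<\alpha_C$. Hence $\int_{\Sph}|f|^{-2s}<\infty$ by Remark \ref{local}, and ${\rm D}_0(f)_r=0$ by Proposition \ref{key}.
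\end{proof}

\begin{example}
The six lines $(x_1^2-x_2^2)(x_2^2-x_3^2)(x_3^2-x_1^2)=0$ have four $D_4$ points and three nodes, so $\tau(C)=19$ and $\alpha_C=2/3$. Theorem \ref{main} gives ${\rm mdr}(f)=2=6\alpha_C-2$, an equality already noted in \cite{DimSer}. Thus the exponent $s$ in Proposition \ref{key} cannot in general be lowered.
\end{example}

\section{On simply singular curves of odd degree}

The following counterpart of Theorem \ref{main} is contained in \cite[Proposition 5.1]{DP}. Only the numbers change in its proof.

\begin{proposition}
A simply singular curve $C:f=0$ of degree $n=2m+1\geq 5$ satisfies $\tau(C)\leq 3m^2+1$. Equality holds exactly when $C$ is free with exponents $(m-1,m+1)$.
\end{proposition}

\begin{proof}
For $r=m-2$ we have $s=m/(2m+1)<1/2$, so $|f|^{-2s}\leq 1+|f|^{-1}$. By Lemma \ref{ade} and Proposition \ref{key}, the bundle $\calf=\cale(m-1)$ again satisfies \eqref{van}. It is now the kernel of a surjection $\calo(m-1)^3\to\cali_\Sigma(3m-1)$, whence
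$$c_1(\calf)=-2,\qquad c_2(\calf)=3m^2+1-\tau(C),\qquad \chi(\calf)=1-c_2(\calf).$$
Serre duality gives $h^2(\calf)=h^0(\calf(-1))=0$. If $c_2(\calf)\leq 0$, then $\calf$ has a nonzero section, whose zero scheme is finite by \eqref{van}. So $c_2(\calf)=0$ and the section vanishes nowhere. Since $H^1(\calo(2))=0$, we get $\calf\cong\calo\oplus\calo(-2)$, which means that $C$ is free with exponents $(m-1,m+1)$. Conversely, this splitting implies $c_2(\calf)=0$.
\end{proof}

\end{document}
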